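\documentclass[12pt]{amsart}

\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}

\newcommand{\gve}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\va}{\vec{a}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vf}{\vec{f}}
\newcommand{\IP}{\mathrm{IP}}

\begin{document}

\title{Deuber sets and the multidimensional polynomial Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In this note we show that the variable in the polynomial Szemer\'edi theorem
can be confined to any set in which all partition regular linear systems are solvable.
Call $D\subseteq\N$ {\it rich\/} if every finite partition regular system
of homogeneous linear equations with integer coefficients has a solution in $D$.
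We prove the following.

\begin{thm}\label{comb}
Let $\vf_1,\ldots,\vf_k\colon\Z\to\Z^d$ be polynomial mappings vanishing at $0$,
and let $E\subseteq\Z^d$ have upper Banach density $d^*(E)>0$. Then
\[
R(E)=\bigl\{n\in\N: d^*\bigl(E\cap(E-\vf_1(n))\cap\ldots\cap(E-\vf_k(n))\bigr)>0\bigr\}
\]
meets every rich set.
\end{thm}

\begin{thm}\label{erg}
Let a nilpotent group $G$ act on a probability space $(X,\cB,\mu)$
by measure preserving transformations, and let
\begin{equation}\label{seq}
g_i(n)=T_{i,1}^{f_{i,1}(n)}\cdots T_{i,l}^{f_{i,l}(n)},\qquad i=1,\ldots,k,
\end{equation}
where $T_{i,r}\in G$ and the $f_{i,r}$ are integer valued polynomials vanishing at $0$.
If $A\in\cB$ and $\mu(A)>0$, then
\[
R(A)=\bigl\{n\in\N:\mu\bigl(A\cap g_1(n)^{-1}A\cap\ldots\cap g_k(n)^{-1}A\bigr)>0\bigr\}
\]
meets every rich set.
\end{thm}

Furstenberg's correspondence principle turns the commutative case of Theorem~\ref{erg}
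into Theorem~\ref{comb}.

Write $\PP$ for the set of primes.
Bergelson, Leibman and Ziegler \cite{blz} showed that, in the linear commutative case,
$R(A)$ meets $\PP\pm1$.
They used the theorem of Furstenberg and Katznelson \cite{fk} that $R(A)$ is then $\IP_r^*$ for some $r$:
it meets the set of nonempty subset sums of any $r$ positive integers.
They also pointed out that their method stops short of polynomials,
for lack of a polynomial version of that theorem.
Theorem~\ref{unif} below is such a version, with subset sums replaced by Deuber's larger patterns.
The literal $\IP_r^*$ statement for polynomials is not settled here; see the closing remark.

\medskip\noindent
{\bf Definition.}
For $m,p,c\in\N$ let $V(m,p,c)$ be the set of vectors
\[
(a_1,\ldots,a_{j-1},c,0,\ldots,0)\in\Z^m,\qquad 1\le j\le m,\quad |a_1|,\ldots,|a_{j-1}|\le p.
\]
{\it An $(m,p,c)$-set\/} is a subset of $\N$ of the form $\{\va\cdot\vx:\va\in V(m,p,c)\}$,
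where $\vx\in\N^m$.
\medskip

Thus a $(2,p,1)$-set is an arithmetic progression of length $2p+1$ together with its difference.

\medskip\noindent
{\bf Definition.}
The action and the sequences \eqref{seq} form {\it a system of size $s$\/}
if $k$, $l$, the degrees of the $f_{i,r}$ and the nilpotency class of $G$ are all at most $s$.
{\it A correlation sequence of size $s$\/} is a sequence
\[
\varphi(n)=\int_X u_0(z)\prod_{i=1}^k u_i(g_i(n)z)\,d\mu(z),\qquad n\in\Z,
\]
built from such a system and measurable functions $u_i\colon X\to[-1,1]$.
When all the $u_i$ equal $1_A$, we denote it by $\varphi_A$.
\medskip

By inserting trivial factors and trivial sequences we may always assume that $k=l=s$.
The finitary form of Theorem~\ref{erg} reads as follows.

\begin{thm}\label{unif}
For any $s\in\N$ and $\delta>0$ there exist $m,p,c\in\N$ and $\beta>0$ such that,
for any system of size $s$ and any $A$ with $\mu(A)\ge\delta$,
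every $(m,p,c)$-set contains an $n$ with $\varphi_A(n)>\beta$.
\end{thm}

It comes from our main result, which says that somewhere in every large Deuber set
a correlation sequence is almost invariant under dilations.

\begin{thm}\label{rigid}
For any $s,N\in\N$ and $\gve>0$ there exist $m,p,c\in\N$ such that,
for any correlation sequence $\varphi$ of size $s$,
every $(m,p,c)$-set contains an $n$ with
\[
|\varphi(tn)-\varphi(n)|<\gve\qquad\hbox{for all }t=1,\ldots,N.
\]
\end{thm}

The proofs rest on three known theorems. The first is due to Deuber \cite{d}.

\begin{thm}\label{deuber}
A subset of $\N$ is rich iff it contains an $(m,p,c)$-set for all $m,p,c$.
For any $m_0,p_0,c_0,r\in\N$ there exist $m,p,c\in\N$ such that,
whenever an $(m,p,c)$-set is colored with $r$ colors,
it contains a monochromatic $(m_0,p_0,c_0)$-set.
\end{thm}

The second is Zorin-Kranich's extension \cite[Theorem 1.1]{zk2}
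of the convergence theorem of Walsh \cite{w}; we need only its integrated form.
A mapping $g$ from an abelian group $\Lambda$ to a group is called {\it polynomial\/}
if, for some $r$, one has $D_{b_1}\cdots D_{b_r}g\equiv1$ for all $b_1,\ldots,b_r\in\Lambda$,
where $D_bg(a)=g(a)^{-1}g(a+b)$.
The polynomial mappings from $\Lambda$ to a nilpotent group
form a group under pointwise multiplication \cite{l2}.

\begin{thm}\label{zk}
Let $\Lambda$ be a countable abelian group,
let a nilpotent group $H$ act on a probability space $(Y,\nu)$ by measure preserving transformations,
let $\hat g_1,\ldots,\hat g_k\colon\Lambda\to H$ be polynomial,
and let $v_0,\ldots,v_k\in L^\infty(\nu)$. Put
\begin{equation}\label{psi}
\psi(a)=\int_Y v_0(y)\prod_{i=1}^k v_i(\hat g_i(a)y)\,d\nu(y),\qquad a\in\Lambda.
\end{equation}
Then the averages of $\psi$ converge along every F\o lner sequence in $\Lambda$,
and the limit is the same for all F\o lner sequences.
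\end{thm}

The third is Leibman's nilpotent version \cite{l1} of the polynomial Szemer\'edi theorem \cite{bl}.

\begin{thm}\label{leib}
Under the assumptions of Theorem~\ref{erg}, the set $R(A)$ is nonempty.
\end{thm}

The idea is to regard the generators of a Deuber set as a basis of $\Z^\infty=\bigoplus_{j\in\N}\Z$.
The successive rows of the set then look like a F\o lner sequence.
If $t$ divides $c$, the rows give two F\o lner sequences in $t\Z^\infty$:
we can multiply them by $t$, or intersect them with $t\Z^\infty$.
Theorem~\ref{zk} allows us to compare the two.
To do this with finitely many rows we need a compactness lemma of a standard kind
(compare \cite{bhmp}).

\begin{lma}\label{limit}
For each $J\in\N$ let $\varphi_J$ be a correlation sequence of size $s$,
built from an action of $G_J$ on $(X_J,\mu_J)$, sequences $g_{J,i}$ and functions $u_{J,i}$.
Let $\Lambda$ be a countable abelian group and let $\xi_J\colon\Lambda\to\Z$ be homomorphisms. Put
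\[
\hat g_i(a)=\bigl(g_{J,i}(\xi_J(a))\bigr)_{J\in\N}\in\prod_J G_J,
\]
and let $H$ be any countable subgroup of $\prod_JG_J$ containing all these elements.
Then $H$ is nilpotent, the $\hat g_i$ are polynomial,
and a subsequence of $\varphi_J\circ\xi_J$ converges pointwise to a function of the form \eqref{psi}.
If $\varphi_J=\varphi_{A_J}$ for all $J$, then we can take $v_0=\ldots=v_s=1_B$,
where $\nu(B)$ is the limit of $\mu_J(A_J)$ along the subsequence.
\end{lma}

\begin{proof}
The group $\prod_JG_J$ is nilpotent of class at most $s$.
The mapping $\hat g_i$ is the product, over $r=1,\ldots,s$, of the mappings
$a\mapsto\bigl(T_{J,i,r}^{f_{J,i,r}(\xi_J(a))}\bigr)_J$.
Each of these takes values in an abelian subgroup and is annihilated by any $s+1$ differences.
Hence $\hat g_i$ is polynomial.

Let $Y$ be the compact metrizable space of all mappings $y\colon H\to[-1,1]^{s+1}$.
The group $H$ acts on it by $(hy)(h')=y(h'h)$.
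Let $v_0(y),\ldots,v_s(y)$ be the coordinates of $y(1_H)$.
Writing $h_J$ for the $J$th component of $h\in H$, define $\Phi_J\colon X_J\to Y$ by
\[
\Phi_J(z)(h)=\bigl(u_{J,0}(h_Jz),\ldots,u_{J,s}(h_Jz)\bigr).
\]
Since $\Phi_J(h_Jz)=h\Phi_J(z)$, the image $\nu_J$ of $\mu_J$ is $H$-invariant.
The integral in \eqref{psi}, taken with respect to $\nu_J$, equals $\varphi_J(\xi_J(a))$.
Its integrand is continuous, so we may take for $\nu$
the limit of any weakly convergent subsequence of $(\nu_J)$.

If $\varphi_J=\varphi_{A_J}$, then every $\nu_J$, and therefore $\nu$,
is carried by the closed set where $v_0=\ldots=v_s\in\{0,1\}$.
Take $B=\{v_0=1\}$; then $\nu(B)=\int v_0\,d\nu=\lim\mu_J(A_J)$.
\end{proof}

We use $\E$ for the average over a finite set.
For $j\in\N$ let
\[
B_j=\bigl\{\va\in\Z^\infty: |a_i|\le j\hbox{ for }i<j,\ \ a_i=0\hbox{ for }i\ge j\bigr\}.
\]
For $\va\in B_j$ and $\vx\in\Z^J$ with $J\ge j$, we write $\va\cdot\vx=\sum_{i<j}a_ix_i$.

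\begin{lma}\label{rows}
Let $s\in\N$, $b,b'\in\Z$ and $\eta>0$. All sufficiently large $J$ have the following property.
For any correlation sequence $\varphi$ of size $s$ and any $\vx\in\Z^J$ there is $j\le J$ with
\[
\Bigl|\E_{\va\in B_j}\varphi(bx_j+\va\cdot\vx)-\E_{\va\in B_j}\varphi(b'x_j+\va\cdot\vx)\Bigr|<\eta.
\]
\end{lma}

\begin{proof}
The property passes from $J$ to $J+1$.
So if the lemma is false, there is a counterexample $\varphi_J$, $\vx^{(J)}$ for every $J$.
Apply Lemma~\ref{limit} with $\Lambda=\Z^\infty$ and $\xi_J(\va)=\sum_{i\le J}a_ix_i^{(J)}$.
Denoting by $e_j$ the standard basis of $\Z^\infty$, we get a function $\psi$ of the form \eqref{psi} with
\[
\Bigl|\E_{\va\in be_j+B_j}\psi(\va)-\E_{\va\in b'e_j+B_j}\psi(\va)\Bigr|\ge\eta
\qquad\hbox{for all }j\in\N.
\]
But $|B_j\triangle(B_j+e_i)|=2|B_j|/(2j+1)$ whenever $j>i$.
Thus $(be_j+B_j)_j$ and $(b'e_j+B_j)_j$ are both F\o lner sequences in $\Z^\infty$,
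and this contradicts Theorem~\ref{zk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Put $c_0=N!$ and $\eta=\gve/3$.
Choose $J$ so that Lemma~\ref{rows} holds for each of the pairs $(b,b')=(c_0,c_0/t)$, $t=1,\ldots,N$.
Partition $[-1,1]$ into $r$ intervals of length at most $\eta$.
By Theorem~\ref{deuber}, choose $m,p,c$ so that any $(m,p,c)$-set colored with $r^N$ colors
contains a monochromatic $(J,NJ,c_0)$-set.

Let $\varphi$ and an $(m,p,c)$-set be given.
Color each element $n$ of the set by the list of the intervals containing
$\varphi(n),\varphi(2n),\ldots,\varphi(Nn)$.
Let $S$ be a monochromatic $(J,NJ,c_0)$-subset, generated by $\vx\in\N^J$, and take any $n\in S$.

Fix $t\le N$. Lemma~\ref{rows}, applied to the vector $t\vx$ and the pair $(c_0,c_0/t)$,
gives $j\le J$ such that
\[
\Bigl|\E_{\va\in B_j}\varphi\bigl(t(c_0x_j+\va\cdot\vx)\bigr)
-\E_{\va\in B_j}\varphi\bigl(c_0x_j+t\va\cdot\vx\bigr)\Bigr|<\eta.
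\]
For $\va\in B_j$ we have $|ta_i|\le NJ$,
so both $c_0x_j+\va\cdot\vx$ and $c_0x_j+t\va\cdot\vx$ belong to $S$ and have the color of $n$.
Consequently the first average is within $\eta$ of $\varphi(tn)$,
and the second is within $\eta$ of $\varphi(n)$.
Hence $|\varphi(tn)-\varphi(n)|<3\eta=\gve$.
\end{proof}

To deduce recurrence we use the following uniform form of Theorem~\ref{leib}.

\begin{lma}\label{mult}
For any $s\in\N$ and $\delta>0$ there exists $N\in\N$ such that,
for any system of size $s$, any $A$ with $\mu(A)\ge\delta$ and any $n\in\N$,
one has $\varphi_A(tn)>1/N$ for some $t\in\{1,\ldots,N\}$.
\end{lma}

\begin{proof}
Suppose that for every $J$ we have a system of size $s$, a set $A_J$ of measure at least $\delta$,
and $n_J\in\N$, with $\varphi_{A_J}(tn_J)\le1/J$ for $t=1,\ldots,J$.
Let $\Lambda=\Z$ and $\xi_J(t)=tn_J$.
The polynomial $t\mapsto f_{J,i,r}(tn_J)$ is integer valued and vanishes at $0$,
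so it equals $\sum_{j=1}^sb_{J,i,r,j}\binom tj$ with integers $b_{J,i,r,j}$. Therefore
\[
\hat g_i(t)=\prod_{r=1}^s\prod_{j=1}^s S_{i,r,j}^{\binom tj},
\qquad\hbox{where }S_{i,r,j}=\bigl(T_{J,i,r}^{\,b_{J,i,r,j}}\bigr)_J,
\]
and this is a sequence of the form \eqref{seq}.
Apply Lemma~\ref{limit} with the group $H$ generated by the $S_{i,r,j}$.
We obtain a set $B$ with $\nu(B)\ge\delta$ and
$\nu\bigl(B\cap\bigcap_i\hat g_i(t)^{-1}B\bigr)=0$ for all $t\in\N$,
contrary to Theorem~\ref{leib}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{unif} and \ref{erg}]
Take $N$ from Lemma~\ref{mult}, put $\beta=1/(2N)$,
and take $m,p,c$ from Theorem~\ref{rigid} with $\gve=\beta$.
Every $(m,p,c)$-set then contains an $n$ with
$\varphi_A(n)>\max_{t\le N}\varphi_A(tn)-\beta>\beta$.
This is Theorem~\ref{unif}.
Since a rich set contains an $(m,p,c)$-set, Theorem~\ref{erg} follows.
\end{proof}

No two of the forms $\va\cdot\vx$, $\va\in V(m,p,c)$, are proportional.
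So, as L\^e \cite{le} observed, the theorem of Green, Tao and Ziegler \cite{gt1,gt2,gtz}
implies that $\PP-1$ and $\PP+1$ are rich.
The argument of \cite{blz} therefore extends to polynomials,
and we recover the theorem of Frantzikinakis, Host and Kra \cite{fhk}
on polynomial recurrence along the shifted primes.
Moreover, $D\cap R(A)$ is rich whenever $D$ is:
by Theorem~\ref{deuber} one of $D\cap R(A)$ and $D\setminus R(A)$ is rich,
and Theorem~\ref{erg} excludes the second.
In particular, for any finite coloring of $\PP-1$,
every partition regular system has a monochromatic solution inside $R(A)$.

The closest earlier results are of two kinds.
Bergelson and McCutcheon \cite{bm} proved that $R(A)$ meets every infinite $\IP$ set,
and Zorin-Kranich \cite{zk1} extended this to nilpotent groups.
Bergelson and Zelada \cite{bz} obtained, for linearly independent polynomials,
the $\IP_r^*$ property up to an exceptional set of Banach density zero.
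Neither kind of result applies to a general rich set.
Indeed, a union of suitably dilated $(j,j,j)$-sets, $j\in\N$, is rich and has gaps tending to infinity,
so it has Banach density zero and contains no infinite $\IP$ set.

Since $\gve$ in Theorem~\ref{rigid} is arbitrary, optimal lower bounds also carry over to Deuber sets.

\begin{thm}\label{large}
For any distinct $d_1,\ldots,d_k\in\N$ and any $\gve>0$ there exist $m,p,c\in\N$
with the following property.
For any commuting invertible measure preserving transformations $T_1,\ldots,T_k$
of a probability space $(X,\cB,\mu)$ and any $A\in\cB$,
every $(m,p,c)$-set contains an $n$ with
\[
\mu\bigl(A\cap T_1^{-n^{d_1}}A\cap\ldots\cap T_k^{-n^{d_k}}A\bigr)>\mu(A)^{k+1}-\gve.
\]
\end{thm}

Here Deuber sets cannot be replaced by sets of subset sums.
The statement is false for $\IP_r$ sets already when $k=1$ and $d_1=2$ \cite{z1},
and for $k\ge2$ it is false even for infinite $\IP$ sets \cite{bz}.

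\begin{proof}[Proof of Theorem~\ref{large}]
Chu, Frantzikinakis and Host \cite{cfh} proved that, for any such transformations,
any $A$ and any $\gve>0$, the displayed inequality holds for some $n\in\N$.
We claim that there is $N$, depending only on the $d_i$ and $\gve$, such that
for every $n\in\N$ some $t\le N$ satisfies $\varphi_A(tn)>\mu(A)^{k+1}-\gve/2$.
Otherwise take a counterexample $T_{J,i}$, $A_J$, $n_J$ for each value $N=J$,
and apply Lemma~\ref{limit} with $\xi_J(t)=tn_J$.
Now $\hat g_i(t)=S_i^{t^{d_i}}$, where the elements $S_i=\bigl(T_{J,i}^{n_J^{d_i}}\bigr)_J$ commute.
We get a set $B$ with
\[
\nu\bigl(B\cap S_1^{-t^{d_1}}B\cap\ldots\cap S_k^{-t^{d_k}}B\bigr)\le\nu(B)^{k+1}-\gve/2
\qquad\hbox{for all }t\in\N,
\]
contrary to \cite{cfh}.
It remains to apply Theorem~\ref{rigid} with this $N$ and with $\gve/2$.
\end{proof}

The uniformity in Theorem~\ref{unif} also lets us combine
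the polynomial Szemer\'edi theorem with bounded gaps between primes.
For single linear recurrence a result of this type is due to Pan \cite{p}.

\begin{thm}\label{gaps}
For any $s\in\N$ and $\delta>0$ there exists $C$ such that,
for any system of size $s$ and any $A$ with $\mu(A)\ge\delta$,
there are infinitely many pairs of primes $q<q'\le q+C$ with $q-1\in R(A)$ and $q'-1\in R(A)$.
\end{thm}

The arithmetic input is the following case of a theorem
of Bienvenu, Shao and Ter\"av\"ainen \cite[Theorem 1.1]{bst}.

\begin{thm}\label{bst}
There is an absolute constant $K$ with the following property.
Let $\cH$ be a set of $K$ integers.
Let $\lambda_1,\ldots,\lambda_L$ be pairwise nonproportional linear forms in $m$ variables,
with integer coefficients, all positive at some point of $\R^m$.
Suppose that for every prime $\ell$ there is $\vx\in\Z^m$ such that
$\ell$ divides none of the numbers $\lambda_i(\vx)+h$, $i\le L$, $h\in\cH$.
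Then for every $M$ there is $\vx\in\Z^m$ such that, for each $i$,
we have $\lambda_i(\vx)>M$ and the set $\lambda_i(\vx)+\cH$ contains at least two primes.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{gaps}]
Take $N$ from Lemma~\ref{mult}.
Take $m,p,c$ from Theorem~\ref{unif} for the size $sK$ and the measure $N^{-K}$.
Put $L=|V(m,p,c)|$, $W=(cKL)!$ and $C=W(N+1)^{K+1}$.
All these numbers depend only on $s$ and $\delta$.

Applying Lemma~\ref{mult} to $n=W(N+1)^j$, $j=1,\ldots,K$,
we find positive multiples $h_1<\ldots<h_K\le C$ of $W$ such that the sets
$A_j=A\cap\bigcap_ig_i(h_j)^{-1}A$ have measure greater than $1/N$.
For any $h\in\Z$,
\[
g_i(h)^{-1}g_i(h+n)=\prod_{r=1}^s\bigl(U_r^{-1}T_{i,r}U_r\bigr)^{f_{i,r}(h+n)-f_{i,r}(h)},
\qquad\hbox{where }U_r=\prod_{r'>r}T_{i,r'}^{f_{i,r'}(h)}.
\]
Hence the sequences $n\mapsto\bigl(g_i(h_j)^{-1}g_i(h_j+n)\bigr)_{j\le K}$,
with the product action of $G^K$ on $X^K$, form a system of size $sK$.
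The set $A'=A_1\times\ldots\times A_K$ has measure greater than $N^{-K}$,
so its return set $R(A')$ in this system meets every $(m,p,c)$-set.
Since $A_j\subseteq A$ and $g_i(h_j)A_j\subseteq A$,
every $n\in R(A')$ satisfies $n+h_j\in R(A)$ for all $j$.

We apply Theorem~\ref{bst} to $\cH=\{h_1+1,\ldots,h_K+1\}$
and the forms $\va\cdot\vx$, $\va\in V(m,p,c)$.
These forms are positive when $x_1>0$ and the $x_j$ increase fast enough.
A prime $\ell\le cKL$ divides all the $h_j$, so $\vx=0$ satisfies the local condition at $\ell$.
A prime $\ell>cKL$ does not divide $c$,
so each of the $KL$ congruences $\va\cdot\vx+h_j+1\equiv0\pmod\ell$
holds for a proportion $1/\ell$ of all $\vx$, and some $\vx$ avoids them all.

We thus obtain $(m,p,c)$-sets with arbitrarily large least element,
for each element $n$ of which two of the numbers $n+h_j+1$ are prime.
Each of these sets contains an $n\in R(A')$, and the two corresponding primes are as required.
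\end{proof}

\medskip\noindent{\bf Remark.}
We have not been able to decide whether $R(A)$ is always an $\IP_r^*$ set.
For commuting transformations this would follow
from the density polynomial Hales--Jewett conjecture \cite{b}; see \cite{bz}.
Our argument needs $c$ to be highly divisible.
The next theorem shows that for the sharp results this requirement is genuine:
in Theorem~\ref{large} with $k=1$ and $d_1=2$,
the number $c$ must be divisible by every integer up to $1/(4\sqrt\gve)$.
The construction is modeled on the counterexamples of Zelada \cite{z1,z2}.

\begin{thm}\label{sharp}
Let $m,p,c,Q\in\N$ and suppose that $Q$ does not divide $c$.
Then there exist an invertible measure preserving transformation $T$ of a probability space,
a set $A$ of measure $1/2$, and an $(m,p,c)$-set $S$, such that
\[
\mu\bigl(A\cap T^{-n^2}A\bigr)\le\frac14-\frac1{16Q^2}\qquad\hbox{for all }n\in S.
\]
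\end{thm}

\begin{proof}
There is a prime $\ell$ such that, if $\ell^v$ is the exact power of $\ell$ dividing $c$,
then $\ell^{v+1}$ divides $Q$. Put $M=\ell^{2v+1}$, so that $M\le Q^2$.
Let $\kappa$ be an integral binary quadratic form
whose reduction modulo $\ell$ is the norm form of $\mathbb{F}_{\ell^2}$.
Write $e(\theta)=e^{2\pi i\theta}$ and
\[
I_r=\E_{w\in(\Z/\ell^r\Z)^2}\,e\bigl(\kappa(w)/\ell^r\bigr).
\]
The norm takes the value $0$ once and every other value $\ell+1$ times, so $I_1=-1/\ell$.
For $r\ge2$ the terms with $w\not\equiv0\pmod\ell$ cancel within each class modulo $\ell^{r-1}$,
because the gradient of $\kappa$ at such a $w$ is nonzero modulo $\ell$.
Hence $I_r=\ell^{-2}I_{r-2}$, and so $I_r=-\ell^{-r}$ for odd $r$.

Let $\Omega=(\{1,\ldots,M\}^2)^m$.
For $\omega=(w_1,\ldots,w_m)\in\Omega$ consider the integral quadratic form
$\kappa_\omega(\va)=\kappa(a_1w_1+\ldots+a_mw_m)$.
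Given $\va\in V(m,p,c)$, let $\ell^b$ be the largest power of $\ell$ dividing all its coordinates.
Then $b\le v$, and $\ell^{-b}\sum_ia_iw_i$ is uniformly distributed modulo $M$. Therefore
\begin{equation}\label{gauss}
\E_{\omega\in\Omega}\,e\bigl(\kappa_\omega(\va)/M\bigr)=I_{2(v-b)+1}\le-Q^{-2}.
\end{equation}

Put $x_i=L^{2^i}$, $i=1,\ldots,m$, where $L$ is a large integer.
Then $\vx$ generates an $(m,p,c)$-set $S$.
List the numbers $x_i^2$ and $2x_ix_j$, $i<j$, in increasing order as $\lambda_1<\lambda_2<\ldots$;
we have $\lambda_{r+1}/\lambda_r\ge L/2$.
Any prescribed values modulo $1$ can be approximated within $O(1/L)$
by the numbers $\theta\lambda_r$, for a suitable real $\theta$:
for $r=1,2,\ldots$ in turn, change $\theta$ by less than $1/\lambda_r$ to make the $r$th value exact.
Prescribing the coefficients of $\kappa_\omega/M$, we obtain $\theta_\omega$ such that
\begin{equation}\label{approx}
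\theta_\omega(\va\cdot\vx)^2\equiv\kappa_\omega(\va)/M+O_{m,p,c}(1/L)\pmod1
\qquad\hbox{for all }\va\in V(m,p,c).
\end{equation}

Let $X=\Omega\times(\R/\Z)\times[0,1]^\Z$, with the product of the uniform measures.
Let $T(\omega,y,z)=(\omega,y+\theta_\omega,\sigma z)$, where $\sigma$ is the shift,
and let $A=\{(\omega,y,z):z_0\le(1+\cos2\pi y)/2\}$.
Then $\mu(A)=1/2$, and for $n\ne0$
\[
\mu\bigl(A\cap T^{-n^2}A\bigr)=\frac14+\frac18\,\E_{\omega\in\Omega}\cos(2\pi n^2\theta_\omega).
\]
By \eqref{gauss} and \eqref{approx}, this is at most $1/4-1/(16Q^2)$ for all $n\in S$
once $L$ is large enough.
\end{proof}

\end{document}
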